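\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Prob}{\textnormal{Prob}}
\newcommand{\bv}{\mathbf{v}}

\title{\textbf{Dividing the Spoils Revisited:\\ A Short Proof of Reward Schedule Alignment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kuang, Lu, and Zhu show that when two managers divide reward budgets in a majoritarian team contest, there is a unique pure-strategy equilibrium, and in it both pay each player in proportion to the salience of his battle. We give a short, self-contained proof under the same assumptions. The key is to describe each battle by its hazard, the negative logarithm of the probability of losing it. The probability of a majority is log-concave in the hazards, by a one-variable calculation that uses only the Gauss--Lucas theorem and the Cauchy--Schwarz inequality. The proof also excludes mixed equilibria without a strict curvature condition.
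\end{abstract}

\section{Introduction}\label{sec:intro}

A manager who promises her players a share of the prize must decide whose effort is worth the most. When her team needs a majority of several pairwise battles, the answer depends on every battle at once, and on the promises made by her rival.

\citet*[hereafter KLZ]{KLZ} solve this game. Their main theorem states that it has exactly one pure-strategy equilibrium. However much budgets, costs, and technologies differ, the two managers assign the same budget share to each battle. KLZ call this \emph{reward schedule alignment}, and they show that the share is proportional to
\[
\text{salience}=\text{discriminatory power}\times\text{closeness}\times\text{pivotality}.
\]

It is easy to check that these shares satisfy the first-order conditions. The difficulty is to exclude large deviations, because the probability of a majority is not quasiconcave in the battle-winning probabilities. KLZ overcome it by proving log-concavity in the rewards. They reduce the Hessian to a matrix of polynomials, expand that matrix in monomials, compute five families of binomial coefficients, and show case by case that each coefficient matrix is positive semidefinite.

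We prove log-concavity by changing coordinates. Define the \emph{hazard} of a battle won with probability $p$ as $\lambda=-\log(1-p)$. Each hazard is strictly concave in the corresponding reward. Now let $F$ be the probability of at least $m$ wins and $\pi_d$ the probability of exactly $d$ wins. Along any line in the space of hazards,
\[
F''\;\le\;\frac{(F')^2}{\pi_m}-\frac{(F')^2}{\pi_{m-1}}\;\le\;\frac{(F')^2}{F}.
\]
These two inequalities replace the whole matrix analysis.

The uniqueness argument also becomes shorter. Our log-concavity is strict, so each salience allocation is the only best response to the other. In a constant-sum game this leaves room for no other equilibrium. We therefore need neither KLZ's analysis of boundary profiles nor their separate derivation of alignment. The same step excludes mixed equilibria, which KLZ do only under a strict curvature condition that fails for the lottery technology.

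The model, the theorem, and the plan of verifying first-order conditions through log-concavity all belong to KLZ, whose proof is the only earlier one we know. The reduction of the effort stage goes back to \citet*{FLP}. Interchangeability of equilibria is a standard property of constant-sum games, applied to multi-battle contests by \citet{KP} and to mixed strategies in this model by KLZ. Related majority contests have been solved with identical battlefields \citep*{KP,FKL,KL} and with weighted battlefields that share a lottery technology \citep{DM,KK}.

Our tools are classical. Hazard coordinates come from reliability theory, where \citet{PP} proved that $F$ is Schur-concave in them. That result compares only hazard vectors ordered by majorization, whereas heterogeneous battles require arbitrary directions. The log-concavity of elementary symmetric polynomials is due to \citet{ML} and \citet{Garding}, and we include the standard proof through real zeros. \citet{HJ} bound second derivatives of Bernoulli sums by first derivatives in a similar spirit, along lines in the success probabilities. Log-concavity statements of this kind also fall within the scope of the theory of Lorentzian polynomials \citep{BH}, which we do not use. Our contribution is the short derivation of the inequalities above and its application to the game.

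Section~\ref{sec:model} restates the model. Section~\ref{sec:equi} states and proves the theorem. Section~\ref{sec:disc} examines what the proof uses, and Section~\ref{sec:conc} concludes. The Appendix solves the effort stage.

\section{Model}\label{sec:model}

Teams $A$ and $B$ meet in $n=2N+1$ battles, $N\ge1$, indexed by $t\in\mathcal N=\{1,\dots,n\}$. The team that takes at least $N+1$ of them wins. Throughout, $i$ denotes one team and $j$ the other. Manager $i$ has a budget $W_i>0$ and maximizes the probability that her team wins. The managers first announce, simultaneously, allocations
\[
\bv_i\in\Delta_i=\Bigl\{\bv\in[0,\infty)^n:\textstyle\sum_t v_t=W_i\Bigr\}.
\]
All players then choose efforts simultaneously. Team $i$'s player in battle $t$ pays $c_{it}e_{it}$ for effort $e_{it}\ge0$, where $c_{it}>0$, and collects $v_{it}$ if his team wins. He wins his own battle with probability $\widetilde p_{it}(e_{At},e_{Bt})$, where $\widetilde p_{At}+\widetilde p_{Bt}=1$. Given efforts, the battles are independent.

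\subsection{Contest Technology}

We keep the assumption of KLZ.

\begin{assumption}\label{ass}
Each battle $t$ has a twice continuously differentiable function $\ell_t:\mathbb R\to\mathbb R$ with the following properties.
\begin{enumerate}
\item \textbf{Homogeneity.} At positive efforts, $\log(\widetilde p_{At}/\widetilde p_{Bt})=\ell_t\bigl(\log(e_{At}/e_{Bt})\bigr)$.
\item \textbf{Boundary regularity.} $\ell_t(z)\to\pm\infty$ as $z\to\pm\infty$. A positive effort beats a zero effort for sure, and $\widetilde p_{At}(0,0)=1/2$.
\item \textbf{Curvature.} $0<\ell_t'\le1$ and $|\ell_t''|\le\ell_t'(1-\ell_t')$ everywhere.
\end{enumerate}
\end{assumption}

The Tullock technology, $\ell_t(z)=r_tz$ with $0<r_t\le1$, is an example, and $r_t=1$ is the lottery. The curvature condition enters our proof only through the next lemma.

\begin{lemma}[Concave hazards]\label{lem:hazard}
Against any effort $e_{jt}>0$, the hazard $-\log(1-\widetilde p_{it})$ is continuous in $e_{it}\in[0,\infty)$ and strictly concave in $e_{it}\in(0,\infty)$.
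\end{lemma}

\begin{proof}
The hazard is $\log(1+x)$, where $x=\widetilde p_{it}/\widetilde p_{jt}$ is the odds of winning. As a function of $e=e_{it}>0$,
\[
x'=\frac{x\,\ell_t'}{e}>0,\qquad
x''=\frac{x}{e^2}\bigl[\pm\ell_t''-\ell_t'(1-\ell_t')\bigr]\le0,
\]
with the plus sign for $A$ and the minus sign for $B$. Hence $(\log(1+x))''=x''/(1+x)-(x')^2/(1+x)^2<0$. Boundary regularity gives $x\to0$ as $e\to0$, which is continuity at zero.
\end{proof}

\subsection{Preliminaries}

\begin{lemma}[Reduced form]\label{lem:reduced}
If all rewards are positive, the effort stage has a unique pure-strategy equilibrium. In it, team $i$ wins battle $t$ with probability
\begin{equation}\label{eq:reduced}
p_{it}(v_{At},v_{Bt})=\widetilde p_{it}\bigl(v_{At}/c_{At},\,v_{Bt}/c_{Bt}\bigr).
\end{equation}
\end{lemma}

The proof is in the Appendix. When a reward is zero, \eqref{eq:reduced} reproduces KLZ's conventions: a battle funded by one side only goes to that side, and an unfunded battle is a coin flip. Their \emph{completed allocation game} is thus the game on $\Delta_A\times\Delta_B$ with payoffs
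\begin{equation}\label{eq:payoff}
\Prob_i(\bv_A,\bv_B)=\sum_{\substack{I\subseteq\mathcal N\\|I|\ge N+1}}\ \prod_{t\in I}p_{it}\prod_{t\notin I}p_{jt},
\end{equation}
where $p_{it}$ is given by \eqref{eq:reduced}. At every profile, $\Prob_A+\Prob_B=1$. At positive rewards,
\[
\log\frac{p_{At}}{p_{Bt}}=h_t\Bigl(\log\frac{v_{At}}{v_{Bt}}\Bigr),
\qquad\text{where}\quad h_t(u)=\ell_t\Bigl(u+\log\frac{c_{Bt}}{c_{At}}\Bigr).
\]

\section{Equilibrium Characterization}\label{sec:equi}

We state the theorem, deduce it from a log-concavity condition, and then prove that condition.

\subsection{Main Results}

The \emph{pivotality} $\theta(t)$ of battle $t$ is the probability that each team wins $N$ of the other battles. It does not depend on $p_{it}$, and conditioning on those other battles shows that $\partial\Prob_i/\partial p_{it}=\theta(t)$. So at positive rewards, for either team,
\begin{equation}\label{eq:marginal}
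\frac{\partial\Prob_i}{\partial v_{it}}=\frac{h_t'\bigl(\log(v_{At}/v_{Bt})\bigr)\,p_{At}\,p_{Bt}\,\theta(t)}{v_{it}}.
\end{equation}
Let $k=W_B/W_A$ and $p_{it}^*=p_{it}(1,k)\in(0,1)$. Let $\theta^*(t)>0$ be the pivotality computed from these probabilities.

\begin{definition}[Salience]
The \textbf{salience} of battle $t$ is $S_t=h_t'(-\log k)\,p_{At}^*\,p_{Bt}^*\,\theta^*(t)>0$.
\end{definition}

\begin{theorem}[KLZ, Theorem 1]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $N\ge1$ and $W_A,W_B>0$ be arbitrary. The only pure-strategy Nash equilibrium of the completed allocation game is
\begin{equation}\label{eq:star}
v_{it}^*=W_i\,\frac{S_t}{\sum_\tau S_\tau},\qquad i\in\{A,B\},\quad t\in\mathcal N.
\end{equation}
Its battle-winning probabilities are $p_{it}^*$ and its pivotalities are $\theta^*(t)$.
\end{theorem}

The proof shows in addition that no other equilibrium appears when mixed strategies are allowed.

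\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:main}

We use the following condition, proved in Section~\ref{sub:lc}.

\paragraph{Strict log-concavity condition.}
If all entries of $\bv_j$ are positive, then $\log\Prob_i$ is strictly concave in $\bv_i\in(0,\infty)^n$.

\paragraph{Existence.}
The profile \eqref{eq:star} has $v_{Bt}^*=kv_{At}^*>0$ for every $t$, so its probabilities and pivotalities are $p_{it}^*$ and $\theta^*(t)$. By \eqref{eq:marginal}, the marginal return at this profile is $S_t/v_{it}^*=\sum_\tau S_\tau/W_i$, the same in every battle.

Take any $\bv\in\Delta_i$ other than $\bv_i^*$. For $s\in[0,1]$, let $\varphi(s)$ be manager $i$'s payoff from $(1-s)\bv_i^*+s\bv$ against $\bv_j^*$. Since marginal returns are equal and both allocations sum to $W_i$, we have $\varphi'(0)=0$. On $[0,1)$ all rewards are positive, so $\log\varphi$ is strictly concave there, and hence strictly decreasing. By Lemma~\ref{lem:hazard} and \eqref{eq:reduced}, $\varphi$ is continuous at $1$. Therefore $\varphi(1)<\varphi(0)$. Thus $\bv_i^*$ is the \emph{unique} best response to $\bv_j^*$ in $\Delta_i$, and \eqref{eq:star} is an equilibrium.

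\paragraph{Uniqueness.}
Let $(\sigma_A,\sigma_B)$ be any equilibrium, pure or mixed, and write $U$ for the expected value of $\Prob_A$. Manager $A$ maximizes $U$ and manager $B$ minimizes it, so
\[
U(\bv_A^*,\bv_B^*)\ \ge\ U(\sigma_A,\bv_B^*)\ \ge\ U(\sigma_A,\sigma_B)\ \ge\ U(\bv_A^*,\sigma_B)\ \ge\ U(\bv_A^*,\bv_B^*).
\]
All four inequalities are therefore equalities. The first then says that $\sigma_A$ is a best response to $\bv_B^*$, and the last that $\sigma_B$ is a best response to $\bv_A^*$. These best responses are unique, so each $\sigma_i$ puts probability one on $\bv_i^*$. \qed

\subsection{Proof of the Log-concavity Condition}\label{sub:lc}

\begin{theorem}\label{thm:lc}
Assumption~\ref{ass} implies the strict log-concavity condition for both teams.
\end{theorem}

This is the strict form of KLZ's Theorem~2. We first prove a classical fact about polynomials, then use it to obtain log-concavity in the hazards, and finally return to rewards.

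\paragraph{A polynomial inequality.}
Let $E_d(\mathbf x)=\sum_{|I|=d}\prod_{t\in I}x_t$ be the elementary symmetric polynomial of degree $d$ in $n$ variables, with $E_0=1$. We use the Gauss--Lucas theorem: the zeros of the derivative of a nonconstant complex polynomial lie in the convex hull of the zeros of the polynomial.

\begin{lemma}\label{lem:poly}
Let $1\le d\le n$, $\mathbf x\in(0,\infty)^n$, and $\mathbf a\in\mathbb R^n$. Then $g(s)=E_d(\mathbf x+s\mathbf a)$ satisfies $g(0)g''(0)\le g'(0)^2$. Moreover, $E_d(\mathbf x)E_{d-2}(\mathbf x)\le E_{d-1}(\mathbf x)^2$ if $d\ge2$.
\end{lemma}

\begin{proof}
If $s$ is not real, the numbers $z_t=x_t/s+a_t$ lie strictly on one and the same side of the real axis. By Gauss--Lucas, so do all zeros of the $(n-d)$th derivative of $w\mapsto\prod_t(w-z_t)$. The value of this derivative at $w=0$, namely $(n-d)!\,(-s)^{-d}g(s)$, is therefore nonzero. So $g$ has only real zeros. Since $g(0)>0$, we can write $g(s)=g(0)\prod_\nu(1+\mu_\nu s)$ with real $\mu_\nu$, and $(\log g)''(0)=-\sum_\nu\mu_\nu^2\le0$. This is the first claim.

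For $\mathbf a=(1,\dots,1)$ we have $g'(0)=(n-d+1)E_{d-1}(\mathbf x)$ and $g''(0)=(n-d+1)(n-d+2)E_{d-2}(\mathbf x)$, so the first claim implies the second.
\end{proof}

\paragraph{Log-concavity in hazards.}
The next result is the core of the proof.

\begin{proposition}\label{prop:core}
Let $1\le m\le n$. For $\boldsymbol\lambda\in(0,\infty)^n$, let $F(\boldsymbol\lambda)$ be the probability of at least $m$ successes in $n$ independent trials with success probabilities $p_t=1-e^{-\lambda_t}$. Then $F$ is strictly increasing in each coordinate and log-concave.
\end{proposition}

\begin{proof}
Put $q_t=1-p_t$, $x_t=p_t/q_t$, and $Q=\prod_tq_t$. The probability that the set of successes is $I$, and the probability that its size is $d$, are
\[
P(I)=\prod_{t\in I}p_t\prod_{t\notin I}q_t=Q\prod_{t\in I}x_t,
\qquad \pi_d=Q\,E_d(\mathbf x)>0.
\]
Trial $t$ is decisive when exactly $m-1$ of the others succeed, and $dp_t/d\lambda_t=q_t$. Hence $\partial F/\partial\lambda_t$ is the sum of $P(I)$ over the sets $I$ of size $m-1$ that omit $t$. In particular, it is positive.

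\medskip
\noindent\emph{Step 1: Two derivatives.}
Fix $\mathbf a\in\mathbb R^n$, differentiate along $\boldsymbol\lambda+s\mathbf a$, and evaluate at $s=0$. We must show that $FF''\le(F')^2$. Let $L(I)=\sum_{t\notin I}a_t$, and let $\sum_I$ run over the sets of size $m-1$. Since $p_t'=a_tq_t$ and $q_t'=-a_tq_t$,
\begin{equation}\label{eq:derivs}
F'=\sum_IL(I)P(I),\qquad
F''=\sum_IL(I)\sum_{t\in I}a_tP(I\setminus\{t\})-\sum_IL(I)^2P(I).
\end{equation}

\noindent\emph{Step 2: Bounding the two sums in $F''$.}
Hold $Q$ and $\mathbf x$ at their values at $\boldsymbol\lambda$, and let $g(s)=Q\,E_m(\mathbf x+s\mathbf a)$. Then
\[
g'(s)=Q\sum_IL(I)\prod_{t\in I}(x_t+sa_t).
\]
Thus $g(0)=\pi_m$, $g'(0)=F'$, and $g''(0)$ is exactly the first sum in $F''$. By Lemma~\ref{lem:poly}, that sum is at most $(F')^2/\pi_m$. Because $\sum_IP(I)=\pi_{m-1}$, the Cauchy--Schwarz inequality shows that the second sum is at least $(F')^2/\pi_{m-1}$. Therefore
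\begin{equation}\label{eq:key}
F''\le(F')^2\Bigl(\frac1{\pi_m}-\frac1{\pi_{m-1}}\Bigr).
\end{equation}

\noindent\emph{Step 3: Comparison with $1/F$.}
By the second claim of Lemma~\ref{lem:poly}, $\pi_d/\pi_{d-1}$ is nonincreasing in $d$. So $\pi_d/\pi_m\le\pi_{d-1}/\pi_{m-1}$ for $m\le d\le n$. Summing over these $d$ gives
\[
\frac F{\pi_m}\le\frac{\pi_{m-1}+F}{\pi_{m-1}},
\qquad\text{that is,}\qquad
\frac1{\pi_m}-\frac1{\pi_{m-1}}\le\frac1F.
\]
Together with \eqref{eq:key}, this yields $FF''\le(F')^2$.
\end{proof}

\paragraph{From hazards to rewards.}
Fix $\bv_j$ with positive entries, and let $\lambda_t(v_{it})=-\log(1-p_{it})$. By Lemma~\ref{lem:hazard} and \eqref{eq:reduced}, each $\lambda_t$ is strictly concave on $(0,\infty)$. With $m=N+1$ we have $\Prob_i=F(\boldsymbol\lambda(\bv_i))$. For distinct $\bv,\bv'\in(0,\infty)^n$ and $0<\alpha<1$, Proposition~\ref{prop:core} gives
\begin{align*}
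\log F\bigl(\boldsymbol\lambda(\alpha\bv+(1-\alpha)\bv')\bigr)
&>\log F\bigl(\alpha\boldsymbol\lambda(\bv)+(1-\alpha)\boldsymbol\lambda(\bv')\bigr)\\
&\ge\alpha\log F(\boldsymbol\lambda(\bv))+(1-\alpha)\log F(\boldsymbol\lambda(\bv')).
\end{align*}
The first line uses strict monotonicity of $F$, and the second its log-concavity. This proves Theorem~\ref{thm:lc}, and with it Theorem~\ref{thm:main}. \qed

\section{Discussion}\label{sec:disc}

\subsection{The Roles of Assumption~\ref{ass}}

Homogeneity gives the two managers the same numerator in \eqref{eq:marginal}, and so produces the candidate. Boundary regularity makes a payoff continuous against a rival who funds every battle. Curvature serves only to make hazards strictly concave. It could be replaced by the weaker requirement that $\ell_t'>0$ and
\[
-\ell_t'\,(1-\widetilde p_{At}\,\ell_t')<\ell_t''<\ell_t'\,(1-\widetilde p_{Bt}\,\ell_t'),
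\]
since these two inequalities say that the two players' hazards have negative second derivatives.

\subsection{The Role of Majority Rule}

Proposition~\ref{prop:core} allows any threshold. Suppose that $A$ needs $m$ of the $n$ battles and $B$ needs $n-m+1$, for arbitrary $1\le m\le n$. Redefine $\theta(t)$ as the probability that $A$ wins exactly $m-1$ of the other battles. The game is still constant-sum and \eqref{eq:marginal} still holds, so the proof applies without further change. Theorem~\ref{thm:main} therefore extends to supermajority rules with a default winner, and to an even number of battles when ties go to a designated team.

\section{Concluding Remarks}\label{sec:conc}

Reward schedule alignment rests on two concavity properties. Each hazard is strictly concave in the reward, which is a property of the battle technology. The probability of reaching a threshold is log-concave in the hazards, which involves no technology at all. Given these, equal marginal returns establish existence, and the constant-sum structure establishes uniqueness. The argument does not cover weighted majorities, where the decisive sets no longer have a common size and Step~2 no longer involves an elementary symmetric polynomial.

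\appendix
\begin{center}{\Large Appendix}\end{center}

\section{Proofs for Section~\ref{sec:model}}

\subsection*{Proof of Lemma~\ref{lem:reduced}}

Fix the efforts in all battles other than $t$. Up to a constant, team $i$'s player in battle $t$ earns $\theta(t)v_{it}\widetilde p_{it}-c_{it}e_{it}$. If $\theta(t)=0$, both players choose zero effort and the battle is a coin flip. If $\theta(t)>0$, a player facing zero effort has no best response, so both equilibrium efforts are positive. In either case each side wins with positive probability. In any equilibrium, then, every $\theta(t)$ is positive, and so is every effort.

By Lemma~\ref{lem:hazard}, against a positive effort $\widetilde p_{it}$ is an increasing concave function, $1-e^{-\lambda}$, of a concave hazard $\lambda$. It is therefore concave in $e_{it}\in[0,\infty)$. A positive effort profile is thus an equilibrium if and only if the first-order conditions hold:
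\begin{equation}\label{eq:foc}
c_{it}e_{it}=v_{it}\,\theta(t)\,\ell_t'\bigl(\log(e_{At}/e_{Bt})\bigr)\,\widetilde p_{At}\,\widetilde p_{Bt}
\qquad\text{for all }i\text{ and }t.
\end{equation}
Dividing the two conditions for battle $t$ gives $e_{At}/e_{Bt}=(v_{At}/c_{At})/(v_{Bt}/c_{Bt})$, which implies \eqref{eq:reduced}. These ratios determine every right-hand side in \eqref{eq:foc}, and hence every effort. Conversely, the efforts so determined are positive and have the required ratios, so they satisfy \eqref{eq:foc}. \qed

\begin{thebibliography}{99}

\bibitem[Br\"and\'en and Huh(2020)]{BH}
Br\"and\'en, Petter, and June Huh. 2020. ``Lorentzian Polynomials.'' \emph{Annals of Mathematics} 192: 821--891.

\bibitem[Duffy and Matros(2015)]{DM}
Duffy, John, and Alexander Matros. 2015. ``Stochastic Asymmetric Blotto Games: Some New Results.'' \emph{Economics Letters} 134: 4--8.

\bibitem[Fan et~al.(2026)Fan, Kuang, and Lu]{FKL}
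Fan, Siyuan, Zhonghong Kuang, and Jingfeng Lu. 2026. ``Generalized Multidimensional Contests with Asymmetric Players: Equilibrium and Optimal Prize Design.'' arXiv:2602.21564.

\bibitem[Fu et~al.(2015)Fu, Lu, and Pan]{FLP}
Fu, Qiang, Jingfeng Lu, and Yue Pan. 2015. ``Team Contests with Multiple Pairwise Battles.'' \emph{American Economic Review} 105: 2120--2140.

\bibitem[G{\aa}rding(1959)]{Garding}
G{\aa}rding, Lars. 1959. ``An Inequality for Hyperbolic Polynomials.'' \emph{Journal of Mathematics and Mechanics} 8: 957--965.

\bibitem[Hillion and Johnson(2017)]{HJ}
Hillion, Erwan, and Oliver Johnson. 2017. ``A Proof of the Shepp--Olkin Entropy Concavity Conjecture.'' \emph{Bernoulli} 23: 3638--3649.

\bibitem[Kim and Kim(2019)]{KK}
Kim, Bara, and Jeongsim Kim. 2019. ``Existence of a Unique Nash Equilibrium for an Asymmetric Lottery Blotto Game with Weighted Majority.'' \emph{Journal of Mathematical Analysis and Applications} 479: 1403--1415.

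\bibitem[Klumpp and Polborn(2006)]{KP}
Klumpp, Tilman, and Mattias K. Polborn. 2006. ``Primaries and the New Hampshire Effect.'' \emph{Journal of Public Economics} 90: 1073--1114.

\bibitem[Kuang and Lu(2026)]{KL}
Kuang, Zhonghong, and Jingfeng Lu. 2026. ``Equilibrium Architecture in Multi-Battle Contests with Count-Dependent Prizes.'' arXiv:2609.02031.

\bibitem[Kuang et~al.(2026)Kuang, Lu, and Zhu]{KLZ}
Kuang, Zhonghong, Jingfeng Lu, and Yiyao Zhu. 2026. ``Dividing the Spoils: Strategic Prize Allocation in Team Contests.'' arXiv:2605.25349, version of July 2026.

\bibitem[Marcus and Lopes(1957)]{ML}
Marcus, M., and L. Lopes. 1957. ``Inequalities for Symmetric Functions and Hermitian Matrices.'' \emph{Canadian Journal of Mathematics} 9: 305--312.

\bibitem[Pledger and Proschan(1971)]{PP}
Pledger, Gordon, and Frank Proschan. 1971. ``Comparisons of Order Statistics and of Spacings from Heterogeneous Distributions.'' In \emph{Optimizing Methods in Statistics}, edited by J. S. Rustagi, 89--113. New York: Academic Press.

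\end{thebibliography}

\end{document}
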